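\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fl}{\mathrm{fluct}_N}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\defi}{\overset{(\mathrm{def})}{=}}
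\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A one-particle proof of the CLT for real $\beta$-ensembles\\ at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Dworaczek Guera and Memin for the linear statistics of the real $\beta$-ensemble with $\beta=2P/N$, including their formulas for the variance. The proof rests on the conditional law of one particle given the others. Exchangeability and the positivity of the logarithmic energy show, in three lines, that the mean relative entropy between this law and the equilibrium measure is $O(1/N)$. The same entropy bounds the error in Stein's identity, and the CLT follows. We do not regularize the interaction, estimate a partition function or use a concentration inequality. The argument needs fewer assumptions on the potential, applies to all bounded measurable test functions, and gives the rate $N^{-1/2}$ in Wasserstein distance.
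\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Setting of the problem}

Fix $P>0$ and a confining potential $V:\R\to\R$. The $\beta$-ensemble at inverse temperature $\beta=2P/N$ is the probability measure
\begin{equation}\label{eq:model}
d\P_N(x_1,\dots,x_N)\defi\frac1{\mathcal Z_N}\prod_{i<j}|x_i-x_j|^{2P/N}\prod_{i=1}^Ne^{-V(x_i)}\,dx_i
\end{equation}
on $\R^N$. We write $\E$ for the expectation under $\P_N$, $\alpha(u)$ for $\int u\,d\alpha$, and $\jb x$ for $\sqrt{1+x^2}$.

The empirical measure $\hat\mu_N=\frac1N\sum_i\delta_{x_i}$ converges to the equilibrium measure $\mu=\mu_V^P$. This probability measure integrates $\ln\jb x$, and its density $\rho$ solves
\begin{equation}\label{eq:EL}
V+2P\,U^\rho+\ln\rho=\lambda\quad\text{a.e.},\qquad\text{where}\quad U^u(x)\defi-\int_\R\ln|x-y|\,u(y)\,dy
\end{equation}
and $\lambda$ is a constant; see \cite{GZ} and \cite[Lemma 3.2]{GM}. We use nothing else about $\mu$, and \eqref{eq:EL} can be taken as its definition (Remark \ref{rem:existence}). Our subject is the limit law of $\sqrt N\,\fl(\phi)$, where
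\[
\fl(\phi)\defi\hat\mu_N(\phi)-\mu(\phi).
\]

\subsection{Connection with the literature}

\paragraph{CLTs at high temperature}
Gaussian fluctuations were proved for quadratic $V$ by Nakano and Trinh \cite{NT}, and for polynomial potentials and test functions by Mazzuca and Memin \cite{MM}. Both works use tridiagonal matrices. Hardy and Lambert \cite{HL} treated general potentials on the circle. The theorem for general potentials on the line is due to Dworaczek Guera and Memin \cite{DM}. Their proof uses Johansson's change of variables \cite{Joh}, a large deviation principle, a concentration inequality for a regularized empirical measure, and the Poisson limit at the edge. It also requires inverting an unbounded operator, which they do through the spectral theory of Schr\"odinger operators.

\paragraph{Mean-field Gibbs measures}
A second approach views $\P_N$ as a tilt of $\mu^{\otimes N}$ by a degenerate $U$-statistic. For regular interactions it is classical \cite{BB}, and it gives the variance in the resolvent form \eqref{eq:CLT}. For singular interactions the main work is to bound exponential moments of the $U$-statistic uniformly in $N$. This was done for the logarithm by Delgadino and Gvalani \cite{DG}, and for square-integrable kernels at small coupling by Duerinckx and Jabin \cite{DJ}. Wang and Zhao \cite{WZ} treat logarithmic and Riesz kernels at every coupling, using a cluster expansion and a heat-kernel decomposition. Delgadino, Gvalani and Rosenzweig \cite{DGR} do so by positive-definite truncation, a frequency decomposition and exponential inequalities for $U$-statistics, and they deduce a CLT for linear statistics under the Gibbs measure.

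The last result is the closest recent one to ours. These works yield more than a CLT, for example the limit of the partition function. We show that the CLT needs neither the exponential moments nor any decomposition of the kernel. A companion paper on sharp quantitative CLTs is announced in \cite{DGR}. We have not seen it, and we claim no priority for the rate of convergence.

\paragraph{Origin of the tools}
Running Stein's method on the conditional law of one coordinate is standard for mean-field spin systems \cite{Cha,CS,EL,LDM}. The map $T$ of Section \ref{sec:conditional} is the proximal Gibbs map of mean-field Langevin dynamics \cite{NWS}; it is combined with leave-one-out arguments and convexity of the energy in \cite{CRW}. The compactification that makes the logarithmic kernel nonnegative is taken from \cite{Har}. The step for which we know no earlier source is the proof of Proposition \ref{prop:entropy}, along with its use to bound the remainder in Stein's identity. Section \ref{sec:variance} borrows from \cite{DM} the regularity argument for $\rho$, the integration by parts in the variance, and the factorization of the master operator. There the factorization comes after the inversion, while here it gives the inversion. All these steps are proved below.

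\subsection{Main result}

Let $\cX[\phi]=\phi-\mu(\phi)$, and let $L^2_0(\mu)$ be the space of centered functions in $L^2(\mu)$. On this space we define
\[
\cK[f]\defi2P\,\cX\big[U^{f\rho}\big].
\]
Let $\cH[u](x)=\mathrm{p.v.}\int_\R\frac{u(y)}{y-x}\,dy$ be the Hilbert transform. The \emph{master operator} of \cite{DM} is
\begin{equation}\label{eq:Xi}
\Xi[\psi](x)\defi2P\int_\R\frac{\psi(x)-\psi(y)}{x-y}\,d\mu(y)+\psi'(x)-V'(x)\psi(x)-2P\int_\R\cH[\psi\rho]\,d\mu .
\end{equation}
We let it act on $\cD\defi\{\psi\in\cC^1(\R):\ \psi'\text{ and }V'\psi\text{ are bounded}\}$.

\begin{assumptions}\label{ass}
We consider two conditions on the potential.
\begin{enumerate}[label=(\roman*)]
\item\label{a1} $V$ is continuous and $V(x)-(2P+2)\ln\jb x$ is bounded from below.
\item\label{a2} $V\in\cC^2(\R)$, and $V(x)\to+\infty$, $|V'(x)|\to+\infty$, $V''(x)/V'(x)^2\to0$ as $|x|\to\infty$.
\end{enumerate}
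\end{assumptions}

Condition \ref{a2} forces superlinear growth, so it implies \ref{a1}. It follows in turn from items (i) and (iii) of \cite[Assumptions 1.1]{DM}. The other hypotheses of that paper, including the Poincar\'e inequality and the bounds on $V^{(3)}$, are not needed.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Assume \ref{a1}. Then $\id+\cK$ is invertible on $L^2_0(\mu)$, and for every bounded measurable $\phi:\R\to\R$,
\begin{equation}\label{eq:CLT}
\sqrt N\,\fl(\phi)\xrightarrow[N\to\infty]{\mathrm{law}}\mathcal N\big(0,\sigma^2(\phi)\big),\qquad
\sigma^2(\phi)\defi\big\langle\cX[\phi],(\id+\cK)^{-1}\cX[\phi]\big\rangle_{L^2(\mu)}.
\end{equation}
The $1$-Wasserstein distance between the two laws is $O(N^{-1/2})$.
\item Assume \ref{a2}. Then $\Xi$ is a bijection from $\cD$ onto the space of bounded continuous functions with zero $\mu$-mean. If $\phi\in\cC^1(\R)$ is bounded with bounded derivative, and $\psi=\Xi^{-1}\circ\cX[\phi]$, then
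\begin{equation}\label{eq:variance}
\begin{split}
\sigma^2(\phi)&=-\int_\R\phi'\psi\,d\mu\\
&=\int_\R\big(\psi'^2+V''\psi^2\big)\,d\mu+P\iint_{\R^2}\Big(\frac{\psi(x)-\psi(y)}{x-y}\Big)^2d\mu(x)\,d\mu(y).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item This contains \cite[Theorem 1.4]{DM}, which concerns $\phi\in\cC^2(\R)$ with $\phi,\phi',\phi''$ bounded. The preimage under $\Xi$ constructed there lies in $\cD$, so $\Xi^{-1}$ has the same meaning in both statements.
\item In \cite{DM} the first expression in \eqref{eq:variance} is printed without the minus sign. With the definition \eqref{eq:Xi} the sign is needed: as that paper also shows, $u\mapsto\Xi[u']$ is a negative operator.
\item The convergence \eqref{eq:CLT} extends to all $\phi\in L^2(\mu)$, hence to polynomials under \ref{a2}. See Remark \ref{rem:L2}.
\end{enumerate}
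\end{remark}

The proof depends on a single estimate. Define a random probability measure $\nu_N$ and its density $h_N$ by
\begin{equation}\label{eq:nu}
d\nu_N(x)\propto e^{-V(x)}\prod_{j=1}^N|x-x_j|^{2P/N}\,dx,\qquad h_N\defi\frac{d\nu_N}{d\mu}.
\end{equation}
Thus $\nu_N$ is the law of a test particle in the field of $x_1,\dots,x_N$.

\begin{proposition}\label{prop:entropy}
Assume \ref{a1}. There is a constant $C$, depending only on $V$ and $P$, such that for all $N\geq2$,
\[
\E\int_\R(h_N-1)\ln h_N\,d\mu\leq\frac CN .
\]
\end{proposition}

The integral is the sum of the two relative entropies between $\nu_N$ and $\mu$.

\subsection{Strategy}

Write $\cX[\phi]=f+\cK[f]$ with $f$ centered. Equation \eqref{eq:EL} gives the exact identity
\begin{equation}\label{eq:split}
\fl(\phi)=\big(\hat\mu_N(f)-\nu_N(f)\big)+\int_\R f\,(h_N-1-\ln h_N)\,d\mu .
\end{equation}
The last term has size $1/N$ by Proposition \ref{prop:entropy}. Up to $O(1/N)$, the measure $\nu_N$ is the conditional law of any one particle given the others. The first term is therefore an average of variables that are almost conditionally centered, and Stein's computation for independent sums applies to it.

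\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:conditional} describes the conditional law, and Section \ref{sec:entropy} proves Proposition \ref{prop:entropy}. The CLT is proved in Section \ref{sec:stein}. Section \ref{sec:variance} is deterministic and puts the variance in the form \eqref{eq:variance}. Condition \ref{a1} holds throughout. Constants, written $C$ or implicit in $O(\cdot)$, never depend on $N$ or on the configuration.

\section{The equilibrium measure and the conditional law of one particle}\label{sec:conditional}

Identify $\Rb=\R\cup\{\infty\}$ with the circle $\R/\pi\mathbb Z$ through $x=\tan\theta$. For $x=\tan\theta$ and $y=\tan\theta'$, set $g(x,y)\defi-2P\ln|\sin(\theta-\theta')|$. This kernel is symmetric and \emph{nonnegative}. For real $x,y$,
\begin{equation}\label{eq:g}
g(x,y)=-2P\ln\frac{|x-y|}{\jb x\jb y},\qquad g(x,\infty)=2P\ln\jb x .
\end{equation}
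Let $m$ be the probability measure proportional to $\jb x^{2P}e^{-V(x)}dx$. Since $d\theta=\jb x^{-2}dx$, condition \ref{a1} says that $m$ has a bounded density with respect to $d\theta$. For a finite signed measure $\alpha$ on $\Rb$, write $G[\alpha]=\int g(\cdot,y)\,d\alpha(y)$ and $\|\alpha\|_\TV=|\alpha|(\Rb)$.

\begin{lemma}[Properties of the kernel]\label{lem:kernel}
Let $\alpha$ be a finite signed measure on $\Rb$, and let $d\eta=u\,dm$ with $u\in L^2(m)$ real.
\begin{enumerate}[label=\roman*)]
\item $\|G[\alpha]\|_{L^2(m)}\leq C\|\alpha\|_\TV$.
\item $G[\eta]$ is continuous, $\|G[\eta]\|_\infty\leq C\|u\|_{L^2(m)}$, and $\int G[\alpha]\,d\eta=\int G[\eta]\,d\alpha$.
\item $\int G[\eta]\,d\eta\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle, $G$ is the convolution with the square-integrable function $-2P\ln|\sin\theta|$, and $\|d\eta/d\theta\|_{L^2(d\theta)}\leq C\|u\|_{L^2(m)}$. Minkowski's inequality gives i). The continuity of translations in $L^2$, the Cauchy--Schwarz inequality and Fubini's theorem give ii). Point iii) holds because the Fourier series $-\ln|\sin\theta|=\ln2+\sum_{k\geq1}k^{-1}\cos2k\theta$ has nonnegative coefficients.
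\end{proof}

For a probability measure $\alpha$ on $\Rb$, define the probability measure $T[\alpha]=p_\alpha\,m$ by
\[
p_\alpha\defi\frac{e^{-G[\alpha]}}{z_\alpha},\qquad z_\alpha\defi\int e^{-G[\alpha]}\,dm .
\]

\begin{lemma}\label{lem:T}
For all probability measures $\alpha,\alpha'$ on $\Rb$,
\[
p_\alpha\leq C\qquad\text{and}\qquad\|p_\alpha-p_{\alpha'}\|_{L^2(m)}\leq C\,\|G[\alpha-\alpha']\|_{L^2(m)} .
\]
\end{lemma}

\begin{proof}
We have $e^{-G[\alpha]}\leq1$ because $g\geq0$, and $z_\alpha\geq e^{-C}$ by Jensen's inequality and Lemma \ref{lem:kernel} i). This gives the first bound. As $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$,
\[
|p_\alpha-p_{\alpha'}|\leq\frac{|G[\alpha-\alpha']|}{z_\alpha}+\frac{\|G[\alpha-\alpha']\|_{L^1(m)}}{z_\alpha z_{\alpha'}}\qquad m\text{-a.e.},
\]
which gives the second.
\end{proof}

By \eqref{eq:g}, equations \eqref{eq:EL} and \eqref{eq:nu} read
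\[
\mu=T[\mu],\qquad\nu_N=T[\hat\mu_N].
\]
In particular $\mu\leq Cm$. So $G[\mu]$ is bounded, and hence $m\leq C\mu$. The norms of $L^2(m)$ and $L^2(\mu)$ are therefore equivalent. Moreover
\begin{equation}\label{eq:h}
h_N\leq C,\qquad\ln h_N=c_N-G[\hat\mu_N-\mu],
\end{equation}
where $c_N$ depends on the configuration but not on $x$.

Let $\tilde\nu_N$ be the conditional law of $x_1$ given $x_2,\dots,x_N$. Its density is proportional to $e^{-V(x)}\prod_{j\geq2}|x-x_j|^{2P/N}$. By \eqref{eq:g}, it is obtained from $\nu_N$ by moving $x_1$ to infinity:
\[
\tilde\nu_N=T\Big[\hat\mu_N+\tfrac1N(\delta_\infty-\delta_{x_1})\Big].
\]
Lemmas \ref{lem:T} and \ref{lem:kernel} i) show that $\|d(\nu_N-\tilde\nu_N)/dm\|_{L^2(m)}\leq C/N$. Consequently, for every configuration and every $u\in L^2(\mu)$,
\begin{equation}\label{eq:swap}
|\nu_N(u)-\tilde\nu_N(u)|\leq\frac CN\|u\|_{L^2(\mu)},\qquad\|G[\nu_N-\tilde\nu_N]\|_\infty\leq\frac CN .
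\end{equation}

\begin{remark}\label{rem:existence}
Lemma \ref{lem:T} also shows that \eqref{eq:EL} has a solution under \ref{a1}. By Parseval's identity and dominated convergence, $\alpha\mapsto G[\alpha]\in L^2(m)$ is continuous on the weakly compact convex set of probability measures on $\Rb$. So $T$ is continuous on this set, and has a fixed point by the Schauder--Tychonoff theorem. The proof of Theorem \ref{thm:main} applies to any solution and shows that it is the limit of $\hat\mu_N$. The solution is thus unique.
\end{remark}

\section{Entropy bound, proof of Proposition \ref{prop:entropy}}\label{sec:entropy}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
The measure $\nu_N-\mu$ has mass zero, so \eqref{eq:h} and Lemma \ref{lem:kernel} ii) give
\[
\int(h_N-1)\ln h_N\,d\mu=-\int G[\hat\mu_N-\mu]\,d(\nu_N-\mu)=-\int G[\nu_N-\mu]\,d(\hat\mu_N-\mu).
\]
Now
\begin{align*}
\E\int G[\nu_N-\mu]\,d(\hat\mu_N-\mu)
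&=\E\int G[\nu_N-\mu]\,d(\delta_{x_1}-\mu)\\
&=\E\int G[\tilde\nu_N-\mu]\,d(\delta_{x_1}-\mu)+O(1/N)\\
&=\E\int G[\tilde\nu_N-\mu]\,d(\tilde\nu_N-\mu)+O(1/N).
\end{align*}
The first line holds because the particles are exchangeable and $\nu_N$ is a symmetric function of them. The second is \eqref{eq:swap}. For the third, condition on $x_2,\dots,x_N$: the bounded function $G[\tilde\nu_N-\mu]$ is then fixed, and $x_1$ has law $\tilde\nu_N$. The last integral is nonnegative by Lemma \ref{lem:kernel} iii), which proves the proposition.
\end{proof}

For $t>0$ we have
\[
0\leq t-1-\ln t\leq(t-1)\ln t\qquad\text{and}\qquad(t-1)^2\leq\max(t,1)\,(t-1)\ln t .
\]
These follow from $1-1/t\leq\ln t\leq t-1$. Since $h_N\leq C$, Proposition \ref{prop:entropy} implies
\begin{equation}\label{eq:two}
\E\,\|h_N-1-\ln h_N\|_{L^1(\mu)}\leq\frac CN,\qquad\E\,\|h_N-1\|^2_{L^2(\mu)}\leq\frac CN .
\end{equation}

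\section{Stein's identity for bounded test functions, proof of Theorem \ref{thm:main} (a)}\label{sec:stein}

For $f\in L^2_0(\mu)$, the functions $G[f\mu]$ and $2PU^{f\rho}$ differ by a constant, by \eqref{eq:g}. Thus $\cK[f]=\cX\big[G[f\mu]\big]$. By Lemma \ref{lem:kernel}, $\cK$ is a bounded, symmetric, nonnegative operator on $L^2_0(\mu)$, and its values are bounded continuous functions. In particular $\id+\cK$ is invertible.

Let $\phi$ be bounded and measurable; constants may now depend on $\phi$. We may assume that $\mu(\phi)=0$. Set
\[
f=(\id+\cK)^{-1}[\phi],\qquad\sigma^2=\sigma^2(\phi)=\mu(f\phi),\qquad S_N=\sqrt N\,\fl(\phi)=\frac1{\sqrt N}\sum_{i=1}^N\phi(x_i).
\]
We take the version of $f$ that equals $\phi-\cK[f]$ everywhere. It is bounded.

\begin{proposition}\label{prop:stein}
For every bounded $F\in\cC^1(\R,\mathbb C)$ whose derivative is bounded and Lipschitz,
\[
\Big|\E\big[S_NF(S_N)-\sigma^2F'(S_N)\big]\Big|\leq\frac C{\sqrt N}\big(\|F\|_\infty+\|F'\|_\infty+\|F'\|_{\mathrm{Lip}}\big).
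\]
\end{proposition}

\begin{proof}
By homogeneity, assume that the sum of the three norms is at most $1$. Lemma \ref{lem:kernel} ii), equation \eqref{eq:h} and $\mu(f)=0$ give
\[
\fl(\cK[f])=\int G[f\mu]\,d(\hat\mu_N-\mu)=\int f\,G[\hat\mu_N-\mu]\,d\mu=-\int f\ln h_N\,d\mu .
\]
Since $\fl(f)=\hat\mu_N(f)$ and $\nu_N(f)=\int f(h_N-1)\,d\mu$, this proves \eqref{eq:split}.

Multiply \eqref{eq:split} by $\sqrt NF(S_N)$ and take expectations. By \eqref{eq:two}, the last term contributes $O(N^{-1/2})$. By exchangeability we may replace $\hat\mu_N(f)$ with $f(x_1)$. By \eqref{eq:swap} we may then replace $\nu_N$ with $\tilde\nu_N$, at a cost $O(N^{-1/2})$. We obtain
\[
\E[S_NF(S_N)]=\sqrt N\,\E\big[\big(f(x_1)-\tilde\nu_N(f)\big)F(S_N)\big]+O(N^{-1/2}).
\]
The variable $\tilde S_N=S_N-\phi(x_1)/\sqrt N$ depends only on $x_2,\dots,x_N$, and
\[
F(S_N)=F(\tilde S_N)+\frac{\phi(x_1)}{\sqrt N}F'(\tilde S_N)+O(1/N).
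\]
Insert this expansion and condition on $x_2,\dots,x_N$. The term containing $F(\tilde S_N)$ vanishes, which leaves
\[
\E[S_NF(S_N)]=\E\Big[\big(\tilde\nu_N(f\phi)-\tilde\nu_N(f)\tilde\nu_N(\phi)\big)F'(\tilde S_N)\Big]+O(N^{-1/2}).
\]
For bounded $u$, \eqref{eq:swap} and \eqref{eq:two} give $\E|\tilde\nu_N(u)-\mu(u)|\leq C\|u\|_\infty N^{-1/2}$. Taking $u=f\phi$ and $u=f$, we see that the factor in front of $F'(\tilde S_N)$ is $\sigma^2+O(N^{-1/2})$ in $L^1(\P_N)$. Finally, $F'(\tilde S_N)=F'(S_N)+O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Let $\chi_N(t)=\E[e^{\ii tS_N}]$. Proposition \ref{prop:stein} with $F(s)=e^{\ii ts}$ gives
\[
|\chi_N'(t)+\sigma^2t\,\chi_N(t)|\leq C(1+t^2)N^{-1/2}.
\]
So the derivative of $e^{\sigma^2t^2/2}\chi_N(t)$ tends to zero locally uniformly. As $\chi_N(0)=1$, we get $\chi_N(t)\to e^{-\sigma^2t^2/2}$, and \eqref{eq:CLT} follows from L\'evy's theorem.

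For the rate we use Stein's lemma \cite[Theorem 3.1]{Ross}. It states that the $1$-Wasserstein distance from the law of an integrable variable $Y$ to $\mathcal N(0,1)$ is at most the supremum of $|\E[YF(Y)-F'(Y)]|$ over all $F$ with $\|F\|_\infty,\|F'\|_\infty,\|F'\|_{\mathrm{Lip}}\leq2$. If $\sigma>0$, take $Y=S_N/\sigma$ and apply Proposition \ref{prop:stein}. If $\sigma=0$, then $f=0$ because $\sigma^2\geq\mu(f^2)$, and so $S_N=0$ almost surely.
\end{proof}

\begin{remark}[Unbounded test functions]\label{rem:L2}
This extension is not needed for Theorem \ref{thm:main}. Let $\|u\|_{L^2(\mu)}=1$ and $\xi_i=u(x_i)-\nu_N(u)$. Since $\nu_N,\tilde\nu_N\leq C\mu$, we have $\E[\xi_i^2]\leq C$. By \eqref{eq:swap}, and then by conditioning on $x_2,\dots,x_N$,
\[
\E[\xi_1\xi_2]=\E\big[\big(u(x_1)-\tilde\nu_N(u)\big)\big(u(x_2)-\tilde\nu_N(u)\big)\big]+O(1/N)=O(1/N).
\]
Hence $\hat\mu_N(u)-\nu_N(u)$ has second moment $O(1/N)$. So does $\nu_N(u)-\mu(u)$, by \eqref{eq:two}. Therefore $N\,\E[\fl(u)^2]\leq C\|u\|^2_{L^2(\mu)}$ for all $u\in L^2(\mu)$, with $C$ depending only on $V$ and $P$. Bounded functions are dense in $L^2(\mu)$ and $\sigma^2$ is continuous there, so \eqref{eq:CLT} holds for every $\phi\in L^2(\mu)$.
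\end{remark}

\section{Inversion of \texorpdfstring{$\Xi$}{Xi} and completion of the proof of Theorem \ref{thm:main}}\label{sec:variance}

We now assume \ref{a2}. We use three standard facts about the Hilbert transform.
\begin{itemize}
\item It is the Fourier multiplier $\ii\pi\,\mathrm{sgn}(\omega)$, where $\hat u(\omega)=\int u(x)e^{-\ii\omega x}dx$. So it preserves $L^2(\R)$ and $H^1(\R)$.
\item If $u=O(\jb x^{-2})$, then $(U^u)'=\cH[u]$ as distributions. If in addition $u\in\cC^1(\R)$ and $u'=O(\jb x^{-2})$, an integration by parts gives $U^{u'}=\cH[u]$.
\item For real $u,v\in H^1(\R)$,
\begin{equation}\label{eq:douglas}
2\int_\R u'\,\cH[v]\,dx=\iint_{\R^2}\frac{(u(x)-u(y))(v(x)-v(y))}{(x-y)^2}\,dx\,dy .
\end{equation}
Indeed, by Plancherel's theorem both sides equal $\int|\omega|\,\hat u(\omega)\overline{\hat v(\omega)}\,d\omega$.
\end{itemize}
By \eqref{eq:EL}, we may take $\rho=e^{-Q}$ everywhere, with $Q=V+2PU^\rho-\lambda$.

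\begin{lemma}[Regularity and tails of $\rho$]\label{lem:rho}
The functions $\rho$ and $\cH[\rho]$ belong to $H^1(\R)$. The function $Q$ is $\cC^1$, with $Q'=V'+2P\cH[\rho]=V'+O(1)$. Moreover
\[
\int_x^{+\infty}\rho\ \underset{x\to+\infty}{\sim}\ \frac{\rho(x)}{|V'(x)|},\qquad
\int_{-\infty}^x\rho\ \underset{x\to-\infty}{\sim}\ \frac{\rho(x)}{|V'(x)|}.
\]
\end{lemma}

\begin{proof}
By \ref{a2} and l'H\^opital's rule, $|x|$ and $\ln|V'|$ are $o(V)$ at infinity. Since $\mu\leq Cm$, it follows that $(1+|V'|)\rho\leq Ce^{-|x|}$. Then $\cH[\rho]\in L^2(\R)$, so $Q$ is locally absolutely continuous and $\rho'=-(V'+2P\cH[\rho])\rho\in L^2(\R)$. Hence $\rho\in H^1(\R)$ and $\cH[\rho]\in H^1(\R)$. In particular $\cH[\rho]$ is bounded and continuous. The tail estimates follow from l'H\^opital's rule, because
\[
\Big(\frac\rho{V'}\Big)'=-\rho\,\Big(\frac{Q'}{V'}+\frac{V''}{V'^2}\Big)\sim-\rho\qquad\text{as }|x|\to\infty.\qedhere
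\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
\emph{Inversion.} Let $\mathcal B$ be the space of bounded continuous functions with zero $\mu$-mean. Any $\psi\in\cD$ is bounded, since $|V'|\to\infty$. So $\rho\psi$ vanishes at infinity, and
\[
D[\psi]\defi\frac{(\rho\psi)'}\rho=\psi'-Q'\psi
\]
belongs to $\mathcal B$. Conversely, for $f\in\mathcal B$, the only solution of $D[\psi]=f$ for which $\rho\psi$ vanishes at infinity is
\[
\psi(x)=\frac1{\rho(x)}\int_{-\infty}^xf\,d\mu=-\frac1{\rho(x)}\int_x^{+\infty}f\,d\mu .
\]
By Lemma \ref{lem:rho}, $V'\psi$ is bounded, and hence so are $\psi$ and $\psi'=f+Q'\psi$. Thus $D:\cD\to\mathcal B$ is a bijection.

Let $\psi\in\cD$ and $f=D[\psi]$. The first integral in \eqref{eq:Xi} equals $\cH[\rho\psi]-\psi\cH[\rho]$, and $\cH[\rho\psi]=U^{(\rho\psi)'}=U^{f\rho}$. Therefore
\begin{equation}\label{eq:factor}
\Xi[\psi]=f+2P\,\cX\big[\cH[\rho\psi]\big]=(\id+\cK)[f].
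\end{equation}
The operator $\id+\cK$ is a bijection of $\mathcal B$, because it is invertible on $L^2_0(\mu)$ and $\cK$ takes values in $\mathcal B$. So $\Xi=(\id+\cK)\circ D$ is a bijection from $\cD$ onto $\mathcal B$.

\medskip
\emph{The variance.} Let $\psi=\Xi^{-1}\circ\cX[\phi]$ and $f=D[\psi]$, so that $f=(\id+\cK)^{-1}\cX[\phi]$. Then
\[
\sigma^2(\phi)=\int\phi f\,d\mu=\int\phi\,(\rho\psi)'\,dx=-\int\phi'\psi\,d\mu ,
\]
which is the first formula. For the second, we use \eqref{eq:factor} to write
\[
\sigma^2(\phi)=\int f\,\Xi[\psi]\,d\mu=\int f^2\,d\mu+2P\int(\rho\psi)'\,\cH[\rho\psi]\,dx .
\]
The function $Q'$ is locally absolutely continuous, with $Q''=V''+2P\cH[\rho]'$. Expanding the square gives
\[
f^2\rho=(\psi'^2+Q''\psi^2)\rho-(Q'\psi^2\rho)'\qquad\text{a.e.}
\]
Here $Q'\psi^2\rho$ vanishes at infinity, $V''\psi^2$ is bounded by \ref{a2}, and $\rho,\rho\psi,\rho\psi^2\in H^1(\R)$. We integrate this identity, and integrate the term containing $\cH[\rho]'$ by parts, to obtain
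\[
\sigma^2(\phi)=\int(\psi'^2+V''\psi^2)\,d\mu+2P\int\Big((\rho\psi)'\,\cH[\rho\psi]-(\rho\psi^2)'\,\cH[\rho]\Big)dx .
\]
Apply \eqref{eq:douglas} to both terms of the last integral, and use the identity
\[
(as-bt)^2-(as^2-bt^2)(a-b)=ab\,(s-t)^2
\]
with $a=\rho(x)$, $b=\rho(y)$, $s=\psi(x)$ and $t=\psi(y)$. The last term becomes
\[
P\iint_{\R^2}\Big(\frac{\psi(x)-\psi(y)}{x-y}\Big)^2\rho(x)\rho(y)\,dx\,dy ,
\]
which proves \eqref{eq:variance}.
\end{proof}

\end{document}
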